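# A short proof of Gurevich's smoothness criterion for nonlocal elliptic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich determined when the $W^1$ solutions of a second-order elliptic problem with nonlocal boundary conditions in a plane domain belong to $W^2$. We give a short proof of the full result, including the border case, the converse statements and the case of several orbits. The idea is to apply the Paley–Wiener theorem to the Mellin transform of the Hessian. The consistency condition then comes from a single residue, and its necessity and sufficiency are proved together. No earlier result on nonlocal problems or corner asymptotics is used.

## 1. Known results and what is new

Skubachevskii [12, 14] found criteria for $W^2$ regularity for certain nonlocal perturbations, with constant coefficients, of the Dirichlet problem for the Laplacian. Gurevich [6] settled the general second-order problem described in Section 2. He later treated higher-order equations with the same tools [7]; see also his monograph [8]. I know of no proof of the theorem of [6] by another route.

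The proof in [6] places the solution in a weighted space and expands it asymptotically twice. Between the expansions it subtracts a $W^2$ function supplied by a separate solvability theory, which has one version for the regular case and another for the border case. It imports:

- discreteness of the spectrum of the model problem [13];
- weighted regularity [5];
- an asymptotic expansion theorem, and solvability for power-logarithmic data [3];
- solvability of nonlocal problems in angles in Sobolev spaces [4, Lemmas 2.4 and 3.1–3.5]. The consistency condition is derived there.

**What is new here is the proof.** It uses only local elliptic regularity, the Sobolev embedding and trace theorems, linear ODE, and the Plancherel and Paley–Wiener theorems. There are three simplifications.

1. We transform the Hessian, which does not see constants or linear functions. No expansion or preliminary lifting of the data is then needed. The regular case is the border case with zero residue.
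2. One estimate on annuli both freezes the coefficients and gives the spectral facts we need.
3. One cutoff formula produces all the nonsmooth solutions, without the approximation argument of [6].

Several devices are borrowed. The Mellin method is Kondrat'ev's [9], and its use in ordinary Sobolev spaces, modulo polynomials, is in the spirit of Dauge [2]. Controlling nonlocal terms by interior estimates is standard in Skubachevskii's work. Deriving a parameter estimate by testing an elliptic estimate on exponentials is Agmon's trick [1]. The angular cutoff in Lemma 4 plays the role of [4, Lemma 8.1]. We do not treat the higher-order problems of [7].

## 2. The theorem

### The problem

Let $G\subset\mathbb R^2$ be a bounded domain and $\mathcal K=\{g_1,\dots,g_N\}\subset\partial G$ a set of *vertices*. Assume that $\Gamma=\partial G\setminus\mathcal K$ is a finite union of smooth curves. Assume also that near $g_j$ the domain coincides with an angle $K_j=\{r>0,\ |\omega|<\omega_j\}$, where $0<\omega_j<\pi$.

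Let $K=(0,\infty)\times I$ be the disjoint union of these angles, so that $I$ is a disjoint union of $N$ intervals. We identify $G$ with $K$ near the vertices. The boundary $\partial K$ consists of $2N$ open rays, and a function on it is regarded as a $\mathbb C^{2N}$-valued function of $r$. A vector $c\in\mathbb C^N$ is regarded as the function equal to $c_j$ on $K_j$.

We write $W^k$ for the $L^2$ Sobolev spaces. In $W^{3/2}(\Gamma)$ no matching is required at the vertices. Let $O_\delta$ be the $\delta$-neighbourhood of $\mathcal K$, and put $G_\rho=\{y\in G:\operatorname{dist}(y,\partial G)>\rho\}$.

The problem is
$$Pu=f_0\ \text{ in }G,\qquad Bu+Au=f\ \text{ on }\Gamma. \tag{1}$$
Here $P$ is a second-order operator with smooth complex coefficients, properly elliptic on $\overline G$. On the part $r<\varepsilon$ of each ray $\gamma$ of $\partial K$, with $\varepsilon$ small,
$$Bu(y)=u(y)+\sum_\nu b_\nu(y)\,u(\Omega_\nu y). \tag{2}$$
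On the rest of $\Gamma$, $Bu=u$. The sum is finite and depends on $\gamma$. The $b_\nu$ are smooth and supported in $r<\varepsilon$. Each $\Omega_\nu$ has the form $(r,\omega)\mapsto(\chi_\nu r,\omega+\alpha_\nu)$ with $\chi_\nu>0$, and maps $\gamma$ into the interior of one of the angles.

The operator $A$ is linear. For some $\varkappa_1>\varkappa_2>0$ and $\rho>0$, and all $v\in W^2(G)$, it satisfies
$$\|Av\|_{W^{3/2}(\Gamma)}\lesssim\|v\|_{W^2(G\setminus\overline{O_{\varkappa_1}})},\qquad
\|Av\|_{W^{3/2}(\Gamma\setminus\overline{O_{\varkappa_2}})}\lesssim\|v\|_{W^2(G_\rho)}. \tag{3}$$
Thus $Av$ is defined whenever $v$ is $W^2$ away from the vertices. Outside $\overline{O_{\varkappa_2}}$ it is defined whenever $v\in W^2_{\rm loc}(G)$.

A *solution* is a function $u\in W^1(G)$ that satisfies (1), in the sense of distributions and traces, for some $f_0\in L^2(G)$ and $f\in W^{3/2}(\Gamma)$.

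### The pencil and the consistency condition

Let $\mathcal P$ be the principal part of $P$, frozen at the vertex of each angle. Let $\mathcal B$ be (2) with each $b_\nu$ replaced by its value at the vertex. For $s\in\mathbb C$ define
$$L(s)=(\mathcal P_s,\mathcal B_s):W^2(I)\to L^2(I)\times\mathbb C^{2N}$$
by
$$\mathcal P(r^s\varphi)=r^{s-2}\mathcal P_s\varphi,\qquad \mathcal B(r^s\varphi)|_{\partial K}=r^s\mathcal B_s\varphi .$$
If $L(s)\varphi_0=0$ with $\varphi_0\ne0$, then $s$ is an *eigenvalue*. An *associated vector* of $\varphi_0$ is a $\varphi_1$ with $L(s)\varphi_1+L'(s)\varphi_0=0$. The spectral hypothesis is:

> **(H)** The strip $0<\operatorname{Re}s\le1$ contains no eigenvalue except possibly $s=1$, and no eigenvector at $s=1$ has an associated vector.

We always write Hessians in the polar orthonormal frame. Then $\nabla^2(r^s\varphi)=r^{s-2}H_s\varphi$, where
$$H_s\varphi=\begin{pmatrix}s(s-1)\varphi&(s-1)\varphi'\\ (s-1)\varphi'&\varphi''+s\varphi\end{pmatrix}. \tag{4}$$
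Unlabelled norms are $L^2$ norms in $\omega$. From (4),
$$|s-1|\,\big(|s|\,\|\varphi\|+\|\varphi'\|\big)\lesssim\|H_s\varphi\|. \tag{5}$$

The function $\mathcal P_s\varphi$ is a combination of the entries of (4), with smooth coefficients depending only on $\omega$. By ellipticity, the coefficient of $\varphi''+s\varphi$ never vanishes. In particular, $\mathcal P_1\varphi=0$ means $\varphi''+\varphi=0$, that is, $r\varphi$ is linear on each angle. Put
$$X=\{\mathcal B_1\varphi:\ \mathcal P_1\varphi=0\}\subset\mathbb C^{2N},$$
and let $\Pi$ be the orthogonal projection onto $X^\perp$. Since $\dim\ker\mathcal P_1=2N$, we have $\Pi=0$ exactly when $1$ is not an eigenvalue.

A boundary function $Z$, of class $W^{3/2}$ near the vertices, is *consistent* if for small $\delta>0$
$$\int_0^\delta|\Pi Z'(r)|^2\,\frac{dr}r<\infty .$$

**Theorem** (Gurevich [6]).

1. *Assume (H). Every solution $u$ has limits $c=(c_1,\dots,c_N)$ at the vertices, and $u\in W^2(G)$ if and only if $f-Au-Bc$ is consistent. In particular, if $1$ is not an eigenvalue, every solution is in $W^2(G)$.*
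2. *If (H) fails, there is a solution $u\notin W^2(G)$ with $f=0$.*
3. *Assume (H), and let $1$ be an eigenvalue (the border case).*
   - **(a)** *There is a solution $u\notin W^2(G)$ with $f$ inconsistent.*
   - **(b)** *All solutions with consistent $f$ are in $W^2(G)$ if and only if $Av+Bc$ is consistent for all $v\in W^2(G)$ and $c\in\mathbb C^N$.*
   - **(c)** *All solutions with consistent $f$ and $f(0)=0$ are in $W^2(G)$ if and only if $Av+Bc$ is consistent for all $v,c$ with $(Av+Bc)(0)=0$. If this condition fails, there is a solution $u\notin W^2(G)$ with $f=0$ near the vertices.*

### Comparison with the statements in [6]

In the notation of [6], $B=1+\mathbf B^1$, $A=\mathbf B^2$ and $s=i\lambda$. There $v$ is first given outside $O_{\varkappa_1}$ and then extended to $G$.

Eigenvectors at $s=1$ automatically give linear functions. So (H) says exactly that the band $-1\le\operatorname{Im}\lambda<0$ contains no improper eigenvalue.

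The operators $\hat{\mathcal B}_{j\sigma}$ of [6], applied to linear functions $\ell$, are the components of the map $\ell\mapsto\frac d{dr}\mathcal B\ell$. The range of this map is $X$, so the linear relations among these operators are the equations defining $X$. Hence our consistency condition is that of [6].

Part 1 is Theorems 3.1 and 4.1 of [6], part 2 is Theorem 5.1, and part 3 contains Theorems 4.2–4.4. We do not assume that $\mathcal K$ is a single orbit. Both $L(s)$ and $X$ are direct sums over the orbits, so Theorems 6.1–6.5 are included.

## 3. Two textbook facts

**Local regularity** [10, Chapter 4]. Suppose $v\in W^1$ and $Pv\in L^2$ near a point of $G$, or near a point of $\Gamma$ around which the trace of $v$ is $W^{3/2}$. Then $v\in W^2$ near that point. Moreover,
$$\|v\|_{W^2(D)}\lesssim\|Pv\|_{L^2(2D)}+\|v\|_{W^1(2D)}$$
for a disc $D$ and its concentric double $2D$. The same holds for half-discs if $v=0$ on the diameter. The constant depends only on the radius, the ellipticity and the $C^1$ bounds of the coefficients.

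The reference assumes strong ellipticity, which is no restriction here. A properly elliptic quadratic symbol maps the unit circle to a possibly degenerate ellipse with winding number zero about $0$. So locally a constant multiple of $P$ is strongly elliptic.

Put $\|v\|_{*,Y}=\|r\nabla^2v\|_{L^2(Y)}+\|v\|_{W^1(Y)}$. If $D$ is near a vertex and its radius is comparable to $r$ on $2D$, then, uniformly in the radius,
$$\|v\|_{*,D}\lesssim\|rPv\|_{L^2(2D)}+\|v\|_{W^1(2D)}. \tag{6}$$
To see this, rescale to unit size and apply the estimate to the principal part of $P$. On a disc, first subtract the mean of $v$. In both cases Poincaré's inequality replaces the $W^1$ norm by the scale-invariant norm $\|\nabla v\|_{L^2}$.

**Paley–Wiener theorem** [11, Theorem 19.2, applied to coordinates]. For a Hilbert-space-valued function $v(r)$ put
$$\hat v(s)=\int_0^\infty r^{-s}v(r)\,\frac{dr}r .$$
Let $\mathcal H_a$ be the class of functions $h$ holomorphic in $\operatorname{Re}s<a$ with
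$$\sup_{x<a}\int_{\mathbb R}\|h(x+i\tau)\|^2d\tau<\infty .$$
Then $v\mapsto\hat v$ is a bijection onto $\mathcal H_a$ from the functions that vanish for $r>1$ and satisfy $r^{-a}v\in L^2(dr/r)$.

A meromorphic continuation of a function in $\mathcal H_0$ has no pole on $\operatorname{Re}s=0$, since such a pole would make these integrals unbounded.

## 4. An estimate on annuli, and the pencil

Choose a thin open sector of $K$ along each boundary ray, and let $S=(0,\infty)\times J$ be the union of these sectors. Take them disjoint, and so thin that each $\Omega_\nu$ maps the sector of its ray into $K\setminus S$. Formula (2) then defines $\mathcal Bu$ on $S$, and $Bu$ on $S$ near the vertices. Near the vertices, every $W^{3/2}$ boundary function is the trace of a function in $W^2(S)$.

**Lemma 1.** *There is $\Lambda>2$ with the following property. Put $Y_t=K\cap\{t<r<2t\}$ and $Y_t'=K\cap\{t/\Lambda<r<\Lambda t\}$. Let $u$ on $K$ and $\Psi$ on $S$ be defined for small $r$ and be $W^2$ away from the vertices, with $Bu=\Psi$ on $\partial K$. Then, uniformly for small $t$,*
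$$\|u\|_{*,Y_t}\lesssim\|rPu\|_{L^2(Y_t')}+\|u\|_{W^1(Y_t')}+\|\Psi\|_{*,S\cap Y_t'}.$$
*The same holds with $\mathcal P,\mathcal B$ in place of $P,B$.*

*Proof.* Cover $Y_1$ by finitely many small discs with doubles in $K$, and half-discs centred on $\partial K$ with doubles in $S$. Dilate the cover by $t$. On the discs use (6).

On a half-disc $D$ write $u=v+w$, where
$$v=Bu-\Psi,\qquad w=\Psi-\sum_\nu b_\nu\,u\circ\Omega_\nu .$$
Each set $\Omega_\nu(2D)$ lies in $K\setminus S$, so it is covered by boundedly many interior discs to which (6) applies. For large $\Lambda$ this bounds $\|w\|_{*,2D}$, and hence $\|rPw\|_{L^2(2D)}$, by the required right side. The function $v$ vanishes on the diameter and $Pv=Pu-Pw$. So (6) also bounds $\|v\|_{*,D}$. ∎

**Lemma 2.**

- **(a)** *There is $T\ge2$ such that, for $0\le\operatorname{Re}s\le1$ and $|\operatorname{Im}s|\ge T$,*
$$\|H_s\varphi\|\lesssim\|\mathcal P_s\varphi\|+\|H_s\eta\|$$
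*whenever $\varphi\in W^2(I)$, $\eta\in W^2(J)$ and $\mathcal B_s\varphi=\eta|_{\partial I}$.*
- **(b)** *$L(s)^{-1}$ is meromorphic in $\mathbb C$, with poles only at eigenvalues.*
- **(c)** *Under (H), $L(s)^{-1}$ has at most a simple pole at $1$. Its residue $R$, possibly zero, satisfies $R(0,g)=0$ if and only if $g\in X$.*

*Proof.* (a) Fix $t$ and apply Lemma 1 for $\mathcal P,\mathcal B$ to $u=r^s\varphi$ and $\Psi=r^s\eta$. Estimate the $W^1$ norms by (5). For large $|s|$ this gives
$$\|H_s\varphi\|\lesssim\|\mathcal P_s\varphi\|+|s-1|^{-1}\|H_s\varphi\|+\|H_s\eta\|.$$
Absorb the middle term.

(b) The Cauchy problem for an ODE is uniquely solvable. Hence
$$\varphi\mapsto\big(\mathcal P_s\varphi,\ (\varphi_j(0),\varphi_j'(0))_{j=1}^N\big)$$
is an isomorphism $W^2(I)\to L^2(I)\times\mathbb C^{2N}$, entire in $s$. Composing $L(s)$ with its inverse gives a block triangular operator. The diagonal blocks are the identity and an entire $2N\times2N$ matrix $M(s)$. So the eigenvalues are the zeros of $\det M$. By (a) with $\eta=0$, we have $\det M\not\equiv0$. Now use Cramer's rule.

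(c) Suppose the pole has order $k\ge2$, with leading Laurent coefficients $R_k\ne0$ and $R_{k-1}$. The identity $LL^{-1}=1$ gives
$$L(1)R_k=0,\qquad L(1)R_{k-1}+L'(1)R_k=0 .$$
This yields an eigenvector with an associated vector, contrary to (H).

Next, $L^{-1}L=1$ gives $RL(1)=0$. Conversely, if $Rh=0$, then $h=L(1)\lim_{s\to1}L(s)^{-1}h$. So $\ker R$ is the range of $L(1)$, and $(0,g)$ is in that range exactly when $g\in X$. ∎

## 5. The criterion for frozen coefficients

**Proposition 3.** *Assume (H). Let $U\in W^1(K)$ and $\Phi\in W^2(S)$ vanish for $r>1$, and suppose that*
$$r\nabla^2U\in L^2(K),\qquad \mathcal PU\in L^2(K),\qquad \mathcal BU|_{\partial K}=\Phi|_{\partial K}=:\psi .$$
*Then, for some $c\in\mathbb C^N$,*
$$\int_0^1\|U_r(r,\cdot)\|_{W^1(I)}^2\,dr<\infty,\qquad U=c+O(r^{1/2}). \tag{7}$$
*Moreover, $U\in W^2(K)$ if and only if $\psi$ is consistent.*

*Proof.* **Step 1: continuation to $\operatorname{Re}s<1$.** By hypothesis, $r\nabla U$ and $r^2\nabla^2U$ are square integrable for $d\omega\,dr/r$. So is $r^\delta U$ for every $\delta>0$, because $U\in L^p$ for all $2\le p<\infty$. Hence $\hat U$ is holomorphic in $\operatorname{Re}s<0$ with values in $W^2(I)$, and $r\partial_r$ transforms into multiplication by $s$. The same applies to $\Phi$. The three functions
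$$s\hat U=\widehat{rU_r},\qquad H_s\hat U=\widehat{r^2\nabla^2U},\qquad s\hat\psi=\widehat{r\psi'} \tag{8}$$
therefore belong to $\mathcal H_0$, with values in $W^1(I)$, $L^2(I)$ and $\mathbb C^{2N}$ respectively.

The data are better: $F=\widehat{r^2\mathcal PU}$ and $H_s\hat\Phi=\widehat{r^2\nabla^2\Phi}$ belong to $\mathcal H_1$. Put
$$m(s)=\|F(s)\|+\|H_s\hat\Phi(s)\|,\qquad\text{so that}\qquad\sup_{x<1}\int m(x+i\tau)^2d\tau<\infty .$$
By (4), the entries of $H_s\hat\Phi$ continue $s\hat\Phi$ holomorphically to $\operatorname{Re}s<1$, with values in $W^2(J)$. So $s\hat\psi$ continues too, and (5) gives
$$|(s-1)\hat\psi(s)|\lesssim m(s)\qquad(|s|\ge\tfrac12). \tag{9}$$

The transformed equation is $L(s)\hat U=(F,\hat\psi)$. By Lemma 2(b), it continues $\hat U$ meromorphically to $\operatorname{Re}s<1$. By (H), any poles lie on $\operatorname{Re}s=0$. The functions (8) have no poles on that line, because they belong to $\mathcal H_0$. So all three are holomorphic in $\operatorname{Re}s<1$.

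**Step 2: away from $s=1$.** For $0\le\operatorname{Re}s<1$ and $|\operatorname{Im}s|\ge T$, Lemma 2(a) gives $\|H_s\hat U\|\lesssim m(s)$. By (5) and (9), the other two functions in (8) obey the same bound. On the compact rectangle $0\le\operatorname{Re}s\le\frac12$, $|\operatorname{Im}s|\le T$, all three are bounded. Thus they satisfy the integral bound defining $\mathcal H_1$ outside
$$Q=\{\tfrac12\le\operatorname{Re}s<1,\ |\operatorname{Im}s|\le T\}.$$

In particular $s\hat U\in\mathcal H_{1/2}$, which by Paley–Wiener is the first assertion of (7). By Cauchy–Schwarz, $U(r,\cdot)=c+O(r^{1/2})$ in $W^1(I)$, hence uniformly, for some $c\in W^1(I)$. Since $\int_0^1\|U_\omega\|^2dr/r<\infty$, we have $c'=0$. This proves (7).

**Step 3: the residue.** On $Q$ we have $L(s)^{-1}=R/(s-1)+O(1)$, by (H) and Lemma 2. Together with (9), this gives
$$(s-1)\hat U=R(0,\hat\psi)+O(m)\quad\text{in }W^1(I). \tag{10}$$
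Write $a\approx b$ if $a\lesssim b+m$ and $b\lesssim a+m$ on $Q$. Then
$$\|H_s\hat U\|\ \approx\ \|(s-1)\hat U\|_{W^1(I)}\ \approx\ \|R(0,\hat\psi)\|_{W^1(I)}\ \approx\ |s\,\Pi\hat\psi| .$$
The first relation follows from (4), because the equation $\mathcal P_s\hat U=F$ expresses the entry $\hat U''+s\hat U$ through $F$ and the other entries. The second is (10). The third holds because $g\mapsto R(0,g)$ and $\Pi$ are linear maps on $\mathbb C^{2N}$ with the same kernel.

With Step 2, this shows
$$H_s\hat U\in\mathcal H_1\iff s\,\Pi\hat\psi\in\mathcal H_1 .$$
By Paley–Wiener and (8), the left side says $\nabla^2U\in L^2(K)$, and the right side says $\int_0^1|\Pi\psi'|^2dr/r<\infty$. ∎

## 6. Proof of part 1

From now on, $\zeta(r)$ is a smooth cutoff equal to $1$ near $0$ and with sufficiently small support.

Let $u$ be a solution. Interior regularity gives $u\in W^2_{\rm loc}(G)$, so the sum in (2) is in $W^{3/2}_{\rm loc}(\Gamma)$. By the second bound in (3) and boundary regularity, $u$ is $W^2$ outside $O_{\varkappa_1}$. The first bound then gives $Au\in W^{3/2}(\Gamma)$. By boundary regularity again, $u$ is $W^2$ outside every neighbourhood of the vertices.

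Choose $\Psi\in W^2(S)$ with trace $f-Au$ near the vertices. Square the estimate of Lemma 1 and sum over small $t=2^{-n}$. The sets $Y_t'$ have bounded overlap, so $r\nabla^2u\in L^2$ near the vertices.

The leading coefficients of $P-\mathcal P$ and the coefficients of $B-\mathcal B$ are smooth and $O(r)$. Hence, near the vertices,
$$\mathcal Pu\in L^2(K),\qquad (B-\mathcal B)u\in W^2(S).$$
Put
$$U=\zeta u,\qquad \Phi=\mathcal B(\zeta u)-\zeta\,(Bu-\Psi).$$
Near the vertices $\Phi=\Psi-(B-\mathcal B)u$, so $\Phi\in W^2(S)$. On $\partial K$ we have $\Phi=\mathcal BU$. Proposition 3 now shows that $u$ has limits $c$ at the vertices, and that $u\in W^2(G)$ if and only if $\psi$ is consistent.

For small $r$,
$$\psi=\mathcal Bu=(f-Au-Bc)+\mathcal Bc-e,\qquad e=(B-\mathcal B)(u-c)|_{\partial K}.$$
The term $\mathcal Bc$ is constant. By (7),
$$|e'(r)|\lesssim r^{1/2}+r\sum_\nu\|U_r(\chi_\nu r,\cdot)\|_{W^1(I)},$$
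and the right side is in $L^2(dr/r)$ near $0$. So $\psi$ is consistent if and only if $f-Au-Bc$ is. ∎

## 7. Proof of parts 2 and 3

Call a function $V$ on $K$ a *model solution* if $\mathcal PV=0$ and $V/r$, $\nabla V$, $r\nabla^2V$ belong to $L^2(K\cap\{r<1\})$.

**Lemma 4.** *For every model solution $V$ there is a solution $u$, supported near the vertices, with*
$$Au=0,\qquad Bu=\zeta\,\mathcal BV\ \text{ on }\Gamma,\qquad u-\zeta V\in W^2(G),\qquad u/r\in L^2 .$$

*Proof.* Let $\theta(\omega)$ be smooth, equal to $1$ near $\partial I$ and to $0$ outside $J$. Put
$$E=B(\zeta V)-\zeta\,\mathcal BV\ \text{ on }S,\qquad u=\zeta V-\theta E .$$
Near the vertices $E=(B-\mathcal B)V$, and the coefficients of $B-\mathcal B$ are smooth and $O(r)$. So $r^{-2}E$, $r^{-1}\nabla E$ and $\nabla^2E$ are in $L^2$. It follows that $\theta E\in W^2(G)$ and $u/r\in L^2$.

Since $PV=(P-\mathcal P)V$ is in $L^2$ near the vertices, $Pu\in L^2(G)$. The function $\theta E$ vanishes on all the rays $\Omega_\nu\gamma$, so $B(\theta E)=E$ on $\partial K$. Hence $Bu=\zeta\,\mathcal BV$. Finally, $Au=0$ because $u$ is supported in $O_{\varkappa_1}$. ∎

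**Proof of part 2.** If (H) fails, there are two possibilities.

- There is an eigenvalue $s\ne1$ with $0<\operatorname{Re}s\le1$ and an eigenvector $\varphi_0$. Take $V=r^s\varphi_0$. Then $V_{rr}=s(s-1)r^{s-2}\varphi_0$.
- An eigenvector $\varphi_0$ at $1$ has an associated vector $\varphi_1$, so that $L(s)(\varphi_0+(s-1)\varphi_1)=O(|s-1|^2)$. Take
$$V=\partial_s\big[r^s(\varphi_0+(s-1)\varphi_1)\big]_{s=1}=r(\varphi_0\ln r+\varphi_1).$$
Then $V_{rr}=\varphi_0/r$.

In both cases $V$ is a model solution, $\mathcal BV=0$ on $\partial K$, and $V_{rr}\notin L^2$ near the vertices. Lemma 4 gives a solution $u\notin W^2(G)$ with $f=0$. ∎

**Lemma 5.** *Assume (H). Let $Z$ be a $W^{3/2}$ boundary function near the vertices, inconsistent and with $Z(0)=0$. Then there is a solution $u_Z\notin W^2(G)$ with $f=\zeta Z$.*

*Proof.* Choose $\Phi\in W^2(S)$, vanishing for $r>1$, whose trace $\psi$ equals $Z$ on the support of $\zeta$. Since $Z(0)=0$, Sobolev embedding gives $\Phi=O(r^{3/4})$. So the Mellin integrals of $\Phi$ and $\psi$ converge for $\operatorname{Re}s<\frac34$.

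The line $\operatorname{Re}s=\frac12$ contains no eigenvalue. On it put
$$\hat V(s)=L(s)^{-1}(0,\hat\psi(s)).$$
By (4), on this line $\|H_s\varphi\|$ is comparable to $|s|^2\|\varphi\|+|s|\|\varphi'\|+\|\varphi''\|$. We have $\|H_s\hat V\|\lesssim\|H_s\hat\Phi\|$ there, by Lemma 2(a) for large $|s|$ and by continuity of $L(s)^{-1}$ for bounded $|s|$. The right side is square integrable, since $H_s\hat\Phi\in\mathcal H_1$.

By Plancherel's theorem, $\hat V$ is the transform of a function $V$ with $r^{-1/2}V\in W^2(\mathbb R\times I)$ in the variables $(\ln r,\omega)$. This $V$ is a model solution with $\mathcal BV=\psi$ on $\partial K$.

Lemma 4 gives a solution $u_Z$ with $f=\zeta Z$ and $Au_Z=0$. Its limits at the vertices are $0$, because $u_Z/r\in L^2$. Since $Z$ is inconsistent, part 1 shows that $u_Z\notin W^2(G)$. ∎

**Proof of part 3.** For (a), choose $g\in\mathbb C^{2N}\setminus X$ and apply Lemma 5 to $Z(r)=rg$.

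Sufficiency in (b) and (c) follows from part 1. Indeed, if $u$ is a solution with limits $c$, then $Au=Av$ for $v=(1-\zeta)u\in W^2(G)$. Letting $r\to0$ in (1) gives $(Av+Bc)(0)=f(0)$. So in either case $Av+Bc$ is consistent, and hence so is $f-Au-Bc$.

For necessity, suppose that $Av+Bc$ is inconsistent. Changing $v$ inside $O_{\varkappa_1}$ does not change $Av$, so we may assume $v=c$ near the vertices. Then $v$ is a $W^2$ solution whose boundary data $h=Bv+Av$ equal $Av+Bc$ near the vertices. Put
$$Z=h-h(0),\qquad u=v-u_Z .$$
Then $u$ is a solution, $u\notin W^2(G)$, and its boundary data equal the constant $h(0)$ near the vertices. Constants are consistent, which proves (b). In (c) we have $h(0)=0$, so the data vanish near the vertices. ∎

**Remark (homogeneous data).** The corollaries in [6, §4.3] follow by one subtraction. Let $h\in W^{3/2}(\Gamma)$ vanish near the vertices. It is the trace of some $w\in W^2(G)$ supported in an arbitrarily small neighbourhood of $\operatorname{supp}h$, and then $Bw=h$. We can also arrange $Aw=0$ if $\operatorname{supp}h\subset O_{\varkappa_1}$, or if $Av$ depends only on $v|_{G_\rho}$.

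Subtracting such a $w$ from the nonsmooth solution in 3(c), we can always make $f=0$ on $\Gamma\cap O_{\varkappa_2}$. We can make $f=0$ on all of $\Gamma$ if $\operatorname{supp}f\subset O_{\varkappa_1}$, or if $Av$ depends only on $v|_{G_\rho}$.
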